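# Barvinok's contingency table estimate from the concavity of the harmonic mean

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barvinok showed that the weighted number $T$ of contingency tables with given margins satisfies $T'\le T\le\alpha T'$, where $\alpha$ is explicit and $T'$ can be computed in randomized polynomial time. We give a short proof with the same $T'$ and the same $\alpha$. The two inequalities are proved from scratch, using only calculus, Cauchy–Schwarz and AM–GM. The van der Waerden bound for permanents, on which the original proof rests, comes out as a special case, with no use of stable polynomials or the Alexandrov–Fenchel inequality. For the algorithm, we write $T'$ exactly as a multiple of the volume of a convex body.

## 1. The theorem and its history

Let $R=(r_1,\dots,r_m)$ and $C=(c_1,\dots,c_n)$ be vectors of positive integers, each with sum $N$. A *table* is a nonnegative integer $m\times n$ matrix $D$ with row sums $R$ and column sums $C$. We use multi-index notation, such as $x^R=\prod x_i^{r_i}$, $W^D=\prod w_{ij}^{d_{ij}}$ and $D!=\prod d_{ij}!$, with $0^0=1$. For a nonnegative $m\times n$ matrix $W$, put
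$$T=\sum_{\text{tables }D}W^D .$$
Set
$$\omega_R=\frac{R^R}{R!},\qquad \omega_C=\frac{C^C}{C!},\qquad \omega_N=\frac{N^N}{N!}.$$
For a nonnegative $m\times n$ matrix $a$, define
$$M(a)=\frac1N\inf\bigl\{x^{\mathsf T}ay:\ x,y>0,\ x^R=y^C=1\bigr\}.$$
Let $\gamma=(\gamma_{ij})$ have independent standard exponential entries, write $W\circ\gamma=(w_{ij}\gamma_{ij})$, and put
$$T'=\frac{\omega_R\,\omega_C}{\omega_N}\ \mathbf E\bigl[M(W\circ\gamma)^N\bigr].$$
Barvinok defines $T'$, for positive $W$, through matrix scaling. Section 5.1 checks that his number is this one.

**Theorem** (Barvinok [2]).

**(a)** *We have $T'\le T\le\alpha(R,C)\,T'$, where*
$$\alpha(R,C)=\frac{\omega_N}{\max\{\omega_R,\omega_C\}}=\frac{N^N}{N!}\min\Bigl\{\prod_i\frac{r_i!}{r_i^{r_i}},\ \prod_j\frac{c_j!}{c_j^{c_j}}\Bigr\}.$$

**(b)** *Given $0<\varepsilon<1$, a randomized algorithm computes $T'$ within relative error $\varepsilon$, with probability at least $3/4$, in time polynomial in $N$ and $1/\varepsilon$ in the unit cost model.*

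### Previous proofs

Barvinok writes $T$ as the expected permanent of a random $N\times N$ matrix and scales that matrix to be doubly stochastic. He then applies the van der Waerden bound of Egorychev and Falikman [9, 10] and an extension of the Bregman–Minc bound. To compute $T'$, he passes to an integral over a simplex, truncates the simplex, proves a Lipschitz estimate, and calls an algorithm for log-concave integration. The bilinear minimum $M$ appears in his companion paper [1].

The simplest route to (a) that I know in the literature combines Barvinok's expectation formula with Gurvits's coefficient bounds [13, §3.2], which contain Proposition 3 below. There the upper bound is immediate. The lower bound needs the iterated derivatives of a product of linear forms to be log-concave, and this is the real difficulty. Gurvits obtains it from complex zeros: the product has no zeros in a product of half-planes, differentiation preserves this by the Gauss–Lucas theorem, and restrictions to suitable lines are therefore real-rooted. See [12] and the exposition of Laurent and Schrijver [15].

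Two later results concern $T$ but not $T'$. Brändén, Leake and Pak [4] use Lorentzian polynomials to give a deterministic estimate for the number of tables, with a factor larger than $\alpha$. Chen and Liu [5, Corollary C.21] give a fully polynomial randomized approximation scheme for weighted tables, as a consequence of their scheme for common bases of two matroids. That is a much stronger approximation, obtained by a much longer argument.

### What is new

The contribution is the proof, which simplifies three steps.

1. **Log-concavity comes from the product rule** (Lemma 1). The ratio of two consecutive directional derivatives of a monomial is built from the coordinates by positive linear combinations and harmonic means, so it is concave. No complex numbers, roots of polynomials or eigenvalues occur.
2. **The lower bound is one tangent inequality, iterated** (Lemma 2). The constant $N!/N^N$ appears without any optimization.
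3. **The integral is exactly a volume** (Section 4). This removes the truncation and the Lipschitz estimate, and zero weights need no perturbation.

Several ideas are borrowed. The exponential variables are Barvinok's. Removing one derivative at a time, the sufficiency of log-concavity, and the upper bound by a single coefficient are due to Gurvits [12, 13]. The statement of Lemma 1 is known from the theory of hyperbolic polynomials [3]. Its proof here combines the matching recurrence of Heilmann and Lieb [14] with the harmonic-mean induction that Marcus and Lopes [18] used for elementary symmetric functions. I have not seen this combination used for the van der Waerden bound or for Barvinok's theorem.

The proof of (a) relies on none of the cited papers. Part (b) calls two general-purpose algorithms, stated in Section 4. One is the scaling algorithm that Barvinok uses. The other is volume computation, a special case of the log-concave integration that he uses.

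## 2. Two lemmas

Fix vectors $v_1,\dots,v_N\in\mathbb R^m$ with positive coordinates $v_{qi}$. Write
$$\partial_q=\sum_{i=1}^m v_{qi}\frac{\partial}{\partial z_i},\qquad \partial_S=\prod_{q\in S}\partial_q\quad\text{for }S\subseteq\{1,\dots,N\}.$$
All functions in this section are considered on the open orthant $z>0$. If $Q=\prod z_i^{e_i}$ is a monomial of degree at least $|S|$, then $\partial_SQ$ is a nonzero polynomial with nonnegative coefficients, so it is positive there.

**Lemma 1.** *If $Q$ is a monomial of degree at least $|S|$ and $q\in S$, then $\partial_{S\setminus q}Q\,/\,\partial_SQ$ is concave.*

*Proof.* We use induction on $|S|$, for all monomials at once. Let $J=S\setminus q$ and $Q=\prod z_i^{e_i}$. Below, $i$ ranges over the indices with $e_i>0$. For these, $Q_i=Q/z_i$ is a monomial of degree at least $|J|$. The product rule gives
$$\partial_JQ=z_i\,\partial_JQ_i+\sum_{p\in J}v_{pi}\,\partial_{J\setminus p}Q_i,
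\qquad
\partial_SQ=\sum_i e_iv_{qi}\,\partial_JQ_i .$$
By the first identity and the induction hypothesis, the positive function
$$g_i=\frac{\partial_JQ}{\partial_JQ_i}=z_i+\sum_{p\in J}v_{pi}\,\frac{\partial_{J\setminus p}Q_i}{\partial_JQ_i}$$
is concave. When $|S|=1$ the sum is empty, which starts the induction. By the second identity and Cauchy–Schwarz,
$$\frac{\partial_JQ}{\partial_SQ}
=\Bigl(\sum_i\frac{e_iv_{qi}}{g_i}\Bigr)^{-1}
=\min_{\sum_i\theta_i=1}\ \sum_i\frac{\theta_i^2}{e_iv_{qi}}\,g_i .$$
A pointwise minimum of concave functions is concave. ∎

**Lemma 2.** *There are $t_1,\dots,t_N>0$ such that*
$$N!\,\Bigl(\frac{t_1v_1+\dots+t_Nv_N}{N}\Bigr)^{R}\ \le\ t_1\cdots t_N\cdot\partial_1\cdots\partial_N\,z^R .$$

*Proof.* For $0\le k\le N$, let $F_k=\partial_{k+1}\cdots\partial_N\,z^R$. This polynomial is homogeneous of degree $k$, and $\partial_kF_k=F_{k-1}$. In particular $F_N=z^R$, and $F_0$ is a positive constant. By Lemma 1,
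$$F_k=F_0\prod_{l=1}^k\frac{F_l}{F_{l-1}}$$
is a product of positive concave functions. Hence $\log F_k$ is concave.

Define $t_k>0$ and the running averages $u_k=(t_1v_1+\dots+t_kv_k)/k$ recursively, by
$$t_1=1,\qquad t_k=\frac{k\,F_k(u_{k-1})}{F_{k-1}(u_{k-1})}\quad(k\ge2).$$
For $k\ge2$ we have $k(u_k-u_{k-1})=t_kv_k-u_{k-1}$. By Euler's identity for homogeneous functions, the derivative of $F_k$ at $u_{k-1}$ in this direction is
$$t_kF_{k-1}(u_{k-1})-kF_k(u_{k-1})=0 .$$
The concave function $\log F_k$ lies below its tangent plane at $u_{k-1}$, so
$$F_k(u_k)\le F_k(u_{k-1})=\frac{t_k}{k}\,F_{k-1}(u_{k-1}).$$
Since $F_1$ is linear, $F_1(u_1)=\partial_1F_1=F_0$. Chaining the inequalities for $k=2,\dots,N$ gives $F_N(u_N)\le t_1\cdots t_N\,F_0/N!$. ∎

## 3. Proof of the inequalities

For a nonnegative $m\times n$ matrix $a$, let
$$P(a)=\sum_{\text{tables }D}\frac{a^D}{D!}.$$

**Proposition 3.** *For every such $a$,*
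$$\frac{\omega_R\,\omega_C}{\omega_N}\,M(a)^N\ \le\ P(a)\ \le\ \min\{\omega_R,\omega_C\}\,M(a)^N .$$

*Proof.* For a vector $b\ge0$, AM–GM with weights $r_i/N$ gives
$$\inf_{x>0,\ x^R=1}\Bigl(\frac{x^{\mathsf T}b}{N}\Bigr)^N=\frac{b^R}{R^R}.$$
Indeed, for $b>0$ equality holds when $x_i$ is proportional to $r_i/b_i$, and if some $b_i=0$ both sides vanish. Taking $b=ay$ and using homogeneity in $y$, we get
$$R^R\,M(a)^N=\inf_{y>0}\frac{(ay)^R}{y^C}. \tag{1}$$
Expanding each factor of $(ay)^R=\prod_i\bigl(\sum_j a_{ij}y_j\bigr)^{r_i}$ by the multinomial theorem shows that
$$\text{the coefficient of }y^C\text{ in }(ay)^R\text{ is }R!\,P(a). \tag{2}$$

*Upper bound.* All coefficients of $(ay)^R$ are nonnegative, so $R!\,P(a)\,y^C\le(ay)^R$ for $y>0$. By (1), $P(a)\le\omega_RM(a)^N$. The definitions of $P$ and $M$ are symmetric in rows and columns, so also $P(a)\le\omega_CM(a)^N$.

*Lower bound.* Suppose first that $a$ is positive. Let $v_1,\dots,v_N$ list the columns of $a$, with column $j$ repeated $c_j$ times. By the chain rule and (2),
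$$\partial_1\cdots\partial_N\,z^R=\prod_j\Bigl(\frac{\partial}{\partial y_j}\Bigr)^{c_j}(ay)^R=C!\,R!\,P(a).$$
Take $t_1,\dots,t_N$ from Lemma 2, and let $y_j$ be the sum of the $c_j$ numbers $t_q$ attached to column $j$. Then $\sum_qt_qv_q=ay$, and $t_1\cdots t_N\le y^C/C^C$ by AM–GM. So Lemma 2 gives
$$\frac{N!}{N^N}\,(ay)^R\le\frac{y^C}{C^C}\,C!\,R!\,P(a).$$
Dividing by $y^C$ and using (1) proves the lower bound.

If $a$ has zero entries, add $\delta>0$ to every entry and let $\delta\to0$. The bound persists because $M$ is nondecreasing in the entries and $P$ is continuous. ∎

**Proof of Theorem (a).** Since $\mathbf E\,\gamma_{ij}^k=k!$, independence gives $\mathbf E\,\gamma^D=D!$. Therefore $\mathbf E\,P(W\circ\gamma)=T$. Apply Proposition 3 to $a=W\circ\gamma$ and take expectations. The left side becomes $T'$ and the right side becomes $\alpha(R,C)\,T'$. ∎

*Remark.* If $R=C=(1,\dots,1)$ and $a$ is doubly stochastic, then $P(a)=\operatorname{per}a$, and $M(a)=1$ by AM–GM. So the argument above includes a complete proof of the van der Waerden bound $\operatorname{per}a\ge N!/N^N$.

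## 4. The algorithm

We use the following two published algorithms.

**Scaling** (Linial, Samorodnitsky and Wigderson [16]). *Given $a\ge0$ and $0<\delta<1$, one can compute $M(a)^N$ within relative error $\delta$ using a number of arithmetic operations polynomial in $N$ and $\log(1/\delta)$.*

This is the subroutine of [2, §3.3]. Section 5.2 recalls how the value is read off from an approximate scaling.

**Volume** (Dyer, Frieze and Kannan [8]; see also [17], and [11, Chapter 4] for the oracle model). *Let a convex body $K$ be given by a ball inside it, a ball containing it, and a weak membership oracle. Then $\operatorname{vol}K$ can be computed within relative error $\varepsilon$, with probability at least $3/4$, in oracle time polynomial in the dimension, $1/\varepsilon$ and the encoding length of the two balls.*

A weak membership oracle receives a rational point $p$ and a rational $\delta>0$. It may accept only if $p$ is within distance $\delta$ of $K$. It may reject only if the $\delta$-ball about $p$ is not contained in $K$.

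**Proof of Theorem (b).** Put $d=mn\le N^2$. For $\gamma\in\mathbb R^d_{\ge0}$ write $|\gamma|=\sum\gamma_{ij}$. The definition of $M$ gives
$$(\min\gamma_{ij})\,M(W)\le M(W\circ\gamma)\le(\max\gamma_{ij})\,M(W). \tag{3}$$
If $M(W)=0$, then $T'=0$ and we output $0$. Otherwise put $f(\gamma)=M(W\circ\gamma)/M(W)$ and
$$K=\bigl\{(\gamma,z)\in\mathbb R^d_{\ge0}\times\mathbb R^N_{\ge0}:\ |\gamma|\le1,\ \ z_q\le f(\gamma)\text{ for }q=1,\dots,N\bigr\}.$$
Since $f$ is an infimum of linear forms, $K$ is closed and convex. By (3),
$$\Bigl[\frac1{2d},\frac1d\Bigr]^d\times\Bigl[0,\frac1{2d}\Bigr]^N\ \subseteq\ K\ \subseteq\ [0,1]^{d+N}.$$
These cubes supply the two balls, independently of $W$.

As $f$ is homogeneous of degree one, for every $s>0$ we have
$$\int_{\gamma\ge0,\ |\gamma|\le s}f(\gamma)^N\,d\gamma=\operatorname{vol}(sK)=s^{d+N}\operatorname{vol}K .$$
Multiply by $e^{-s}$ and integrate over $s>0$. The left side becomes $\int f(\gamma)^Ne^{-|\gamma|}\,d\gamma=\mathbf E[f(\gamma)^N]$. Hence
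$$T'=\frac{\omega_R\,\omega_C}{\omega_N}\,(d+N)!\ M(W)^N\operatorname{vol}K. \tag{4}$$

It remains to give the oracle. Reject $(\gamma,z)$ if it has a negative coordinate or if $|\gamma|>1$. Otherwise $f(\gamma)\in[0,1]$. The scaling algorithm, followed by bisection for the $N$th root, gives $\tilde f$ with $|\tilde f-f(\gamma)|<\delta/N$. Accept if and only if all $z_q\le\tilde f$.

If we accept, replacing each $z_q$ by $\min\{z_q,f(\gamma)\}$ moves the point by less than $\delta$ and lands in $K$. If we reject at this last test, increasing some $z_q$ by $\delta$ gives a point outside $K$. So the oracle is correct.

Now compute $M(W)^N$ and $\operatorname{vol}K$, each within relative error $\varepsilon/3$, and use (4). ∎

## 5. Agreement with the cited formulations

This section translates two standard formulations into our notation. Neither is used in Sections 2 and 3.

### 5.1. The number $T'$ is Barvinok's

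Let $a=W\circ\gamma$ be positive. Let $A$ be the $N\times N$ block matrix whose $(i,j)$ block has size $r_i\times c_j$ and all entries $a_{ij}$. Barvinok writes $A_{pq}=B_{pq}\xi_p\eta_q$, with $B$ doubly stochastic and $\xi,\eta>0$, and defines
$$\sigma(A)=\prod_p\xi_p\prod_q\eta_q,\qquad T'=\frac{N!}{N^N}\cdot\frac{\mathbf E\,\sigma(A)}{R!\,C!}.$$
By AM–GM with weights $B_{pq}/N$,
$$\sigma(A)=\min_{X,Y>0}\frac{(X^{\mathsf T}AY/N)^N}{\prod_pX_p\prod_qY_q},$$
the minimum being attained at $X_p=1/\xi_p$, $Y_q=1/\eta_q$.

If $x,y$ are the vectors of block sums of $X,Y$, then $X^{\mathsf T}AY=x^{\mathsf T}ay$. For fixed $x,y$, the largest value of the denominator is $x^Ry^C/(R^RC^C)$. Thus $\sigma(A)=R^RC^CM(a)^N$, and the two definitions of $T'$ agree.

### 5.2. Reading off $M(a)$ from an approximate scaling

A maximum flow computation decides whether some table is supported on the positive entries of $a$. If none is, then $P(a)=0$, so $M(a)=0$ by Proposition 3.

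Otherwise, given $0<\rho<1$, the algorithm of [16] (see also [7, Theorem 6.3]) returns $x,y>0$ such that the margins of $L=(x_ia_{ij}y_j)$ differ from $(R,C)$ by at most $\rho$ in $\ell_1$ norm. It uses a number of operations polynomial in $N$ and $\log(1/\rho)$. We claim that
$$1-\rho\le M(L)\le1+\rho .$$

The upper bound follows by testing the all-ones vectors. For the lower bound, take a set $I$ of rows and a set $J$ of columns. The number $h=\sum_{i\in I}r_i-\sum_{j\notin J}c_j$ is an integer, so
$$\sum_{i\in I,\ j\in J}L_{ij}\ge\max\{0,\,h-\rho\}\ge(1-\rho)h .$$
By the max-flow min-cut theorem [6], these inequalities give a nonnegative real matrix $Z$ with margins $(R,C)$ and $(1-\rho)Z\le L$ entrywise. AM–GM with weights $Z_{ij}/N$ gives $M(Z)\ge1$, which proves the claim.

Finally, $M(L)^N=x^Ry^CM(a)^N$. With $\rho=\delta/(2N)$, the number $1/(x^Ry^C)$ therefore approximates $M(a)^N$ within relative error $\delta$.
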